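\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Su}{\mathcal S}
\newcommand{\Rb}{\mathbb R}
\newcommand{\QW}{\mathcal QW_0}
\newcommand{\e}{\varepsilon}
\newcommand{\Da}{\nabla_\alpha}
\newcommand{\Dn}{\nabla_{\varepsilon_n}}
\newcommand{\tsub}{\mathrel{\widetilde\subset}}
\newcommand{\teq}{\mathrel{\widetilde=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{\bf Quasistatic crack growth in a thin film:\\
a short proof of the membrane limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Babadjian: bounded
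quasistatic crack evolutions in an elastic cylinder of vanishing thickness
converge along a subsequence, together with their bulk and surface energies,
to a quasistatic evolution of the relaxed membrane. Hypotheses and
conclusions are unchanged. The proof does not use $\Gamma$-convergence, the
compactness theorem for $\sigma^p$-convergence, or the jump transfer theorem
of Francfort and Larsen. Its main step is an explicit formula which moves the
jump of a two-dimensional competitor onto the three-dimensional crack, with no
blow-up and no covering by small cubes.

\medskip\noindent{\bf MSC 2020:} 74R10, 74K35, 49J45, 49Q20.
\end{abstract}

\section{Introduction}

In the model of brittle fracture of Francfort and Marigo \cite{FM}, a crack
grows when the elastic energy it releases pays for the area it creates. Along
a quasistatic evolution the crack never shrinks, each configuration has least
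energy among those with a larger crack, and the total energy changes by the
work of the loading. Such evolutions were constructed by Francfort and Larsen
\cite{FL} in the scalar case, and by Dal Maso, Francfort and Toader
\cite{DMFT1,DMFT2} in nonlinear elasticity.

For a cylinder of small thickness one expects a two-dimensional model. The
static limit is the membrane of Le Dret and Raoult \cite{LDR}, with an
additional line energy when fracture is allowed (see e.g.\ \cite{BF,ARS}).
Babadjian \cite[Theorem 2.1]{B} proved the corresponding result for
evolutions that are uniformly bounded in $L^\infty$. It is restated below as
Theorem \ref{main}, and our purpose is to prove it more simply.

The proof in \cite{B}, the only one known to us, begins with a
$\Gamma$-convergence theorem, obtained by localization, integral
representation and blow-up. It then uses a relaxation theorem in $SBV$, an
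adaptation of the compactness theory for $\sigma^p$-convergence, and the
approximation of Lebesgue integrals by Riemann sums. Its deepest ingredient
is the jump transfer theorem of \cite{FL}, which is brought to thin domains
by stacking copies of the film and selecting a good layer. An alternative to
the construction of \cite{FL}, due to Giacomini and Ponsiglione \cite{GP},
rests on the integral representation of $\Gamma$-limits in the presence of a
crack; see \cite{CF} for a recent account of both methods. We use none of
these results. Four arguments take their place.

\begin{itemize}
\item Let $z_n\to z$, where $z_n$ jumps inside the three-dimensional crack
and $z$ jumps on the limit crack. We transfer the jump of a competitor $v$ by
setting
$$v_n=v+\sum_{i=1}^N
\big(\chi_{\{z_n>s_{i,n}\}}-\chi_{\{z>s_{i,n}\}}\big)\varphi_i ,$$
where the $\varphi_i$ extend the jump of $v$ to a thin neighborhood of the
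limit crack (Theorem \ref{transfer}). They depend neither on $n$ nor on the
transverse variable. The boundary condition and the strong convergence of the
scaled gradients can therefore be read off the formula.

\item Competitors need not converge to $v$. A Sobolev perturbation relaxes
the bulk energy without changing the jump set (Lemma \ref{upper}), so no
$\Gamma$-limit has to be computed.

\item The limit cracks come from the classical theorems of Helly and Baire
(Proposition \ref{cracks}).

\item Minimality makes the limit energy monotone up to an absolutely
continuous function. The lower energy estimate follows by differentiation
(Lemma \ref{lowerest}).
\end{itemize}

Several ideas are borrowed. Reflecting the competitor across the crack and
choosing level sets by the coarea formula are ideas of \cite{FL}. Our
contribution there is the additive formula, which removes the covering by
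cubes in which the crack is almost flat and the gluing along their
boundaries. The overall scheme is that of \cite{DMFT1,DMFT2,B}. From these
works we also take the use of linear combinations to unite jump sets, the
correction of the boundary values, the time-dependent subsequences, and the
identification of the power (Lemmas \ref{taylor} and \ref{power}).
Proposition \ref{C1} follows Ball, Kirchheim and Kristensen \cite{BKK}.
Extracting limits of sets through distance functions is the classical
argument for Kuratowski convergence, and one-sided difference quotients have
been used for lower energy estimates in \cite{MS}.

\medskip
We fix $1<p<\infty$. For a bounded open set $U\subset\Rb^d$, the space
$SBV^p(U;\Rb^m)$ consists of the $v\in SBV(U;\Rb^m)$ with $\nabla v\in L^p$
and $\Ha^{d-1}(S(v))<\infty$. Here $S(v)$ is the set of points where $v$ has
no approximate limit. As in \cite{B}, $v_k\rightharpoonup v$ in $SBV^p$ means
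that $v_k\to v$ strongly in $L^1$ and weakly-$*$ in $L^\infty$, that
$\nabla v_k\rightharpoonup\nabla v$ in $L^p$, and that the jump parts of the
derivatives converge weakly-$*$ as measures. We write $|E|$ for Lebesgue
measure, $\partial^*E:=S(\chi_E)$ for the essential boundary, and $\tsub$,
$\teq$ for inclusion and equality up to $\Ha^{d-1}$-null sets.

Besides the product rule, the chain rule and changes of variables, we use
four textbook facts about $SBV$.

\begin{itemize}
\item[(F1)] {\it Compactness} \cite[Theorems 4.7, 4.8]{AFP}. If
$\|v_k\|_\infty+\|\nabla v_k\|_p+\Ha^{d-1}(S(v_k))$ is bounded, then along a
subsequence $v_k\rightharpoonup v$ in $SBV^p$ and
$\Ha^{d-1}(S(v))\le\liminf_k\Ha^{d-1}(S(v_k))$.

\item[(F2)] {\it Lower semicontinuity} \cite{A}, \cite[Theorem 5.29]{AFP}.
Let $f$ be quasiconvex, with $c|\xi|^p\le f(\xi)\le C(1+|\xi|^p)$ and $c>0$.
If $v_k,v\in SBV^p$, $v_k\to v$ in $L^1$ and $\Ha^{d-1}(S(v_k))$ is bounded,
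then $\int_Uf(\nabla v)\,dx\le\liminf_k\int_Uf(\nabla v_k)\,dx$.

\item[(F3)] {\it Traces and rectifiability} \cite[Theorems 3.77, 3.78]{AFP}.
Up to an $\Ha^{d-1}$-null set, $S(v)$ is covered by countably many rotated
graphs of Lipschitz $C^1$ functions on $\Rb^{d-1}$. At $\Ha^{d-1}$-a.e.\
point in $U$ of any such graph, $v$ has approximate limits $v^+$ from above
and $v^-$ from below, and the point lies in $S(v)$ exactly when they differ.

\item[(F4)] {\it Coarea formula} \cite[Theorems 3.40, 3.59, 3.61]{AFP}. If
$w\in SBV(U)$, then $\{w>s\}$ has finite perimeter for a.e.\ $s$, and for
every Borel set $B\subset U$
$$\int_\Rb\Ha^{d-1}\big((B\cap\partial^*\{w>s\})\setminus S(w)\big)\,ds
=\int_B|\nabla w|\,dx .$$
\end{itemize}

Finally, if $z,w\in SBV^p(U)$, then
\begin{equation}\label{generic}
S(z+\lambda w)\teq S(z)\cup S(w)
\quad\text{for all but countably many }\lambda\in\Rb .
\end{equation}
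Indeed, where two of these combinations have approximate limits, so do $z$
and $w$. The sets $(S(z)\cup S(w))\setminus S(z+\lambda w)$ are thus pairwise
disjoint subsets of a set of finite measure.

\section{Setting of the problem}

\subsection{The thin cylinder}

{\bf Body and energy.} The body is $\omega\times(-\e,\e)$, where $0<\e\le1$
and $\omega\subset\Rb^2$ is bounded, open and Lipschitz. A crack costs its
area. The stored energy density $W:\Rb^{3\times3}\to\Rb$ is quasiconvex and
of class $C^1$, with
\begin{equation}\label{growth}
\beta^{-1}|\xi|^p-\beta\le W(\xi)\le\beta(1+|\xi|^p),\qquad
|\partial W(\xi)|\le C(1+|\xi|^{p-1}).
\end{equation}
The last bound follows from the other assumptions \cite{D}.

\medskip\noindent{\bf Loading.} Let $\omega'\supset\overline\omega$ be
bounded and open. The deformation is prescribed on
$(\omega'\setminus\overline\omega)\times(-\e,\e)$, so cracks may run along
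the lateral boundary. The top and bottom faces are free.

\subsection{The rescaled problem}

Put $I=(-1,1)$, $\Omega=\omega\times I$, $\Omega'=\omega'\times I$ and
$x_\alpha=(x_1,x_2)$. A function on $\omega'$ is also regarded as a function
on $\Omega'$ independent of $x_3$. Its jump set in $\Omega'$ is then the
product of its planar jump set with $I$. After the change of variables
$x\mapsto(x_\alpha,\e x_3)$ and division by $\e$, the bulk and surface
energies become
$$\B_\e(v):=\int_\Omega W(\nabla_\e v)\,dx,\qquad
\Su_\e(\Gamma):=\int_\Gamma\big|(\nu_\alpha|\e^{-1}\nu_3)\big|\,d\Ha^2,$$
where $\nabla_\e v:=(\Da v|\e^{-1}\nabla_3v)$ and $\nu$ is the normal to the
rectifiable set $\Gamma$. The same change of variables turns (F4) into
\begin{equation}\label{coarea}
\int_\Rb\Su_\e\big((B\cap\partial^*\{w>s\})\setminus S(w)\big)\,ds
=\int_B|\nabla_\e w|\,dx .
\end{equation}

\noindent{\bf The membrane.} For $\overline\xi\in\Rb^{3\times2}$ let
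$W_0(\overline\xi):=\inf_{\zeta\in\Rb^3}W(\overline\xi|\zeta)$ and
$$\QW(\overline\xi):=\inf\Big\{\int_{(0,1)^2}W_0(\overline\xi+\Da\phi)\,
dx_\alpha:\ \phi\in W^{1,\infty}_0((0,1)^2;\Rb^3)\Big\}.$$
This function is of class $C^1$ by Proposition \ref{C1}. The limit energies
are
$$\B_0(v):=2\int_\omega\QW(\Da v)\,dx_\alpha,\qquad
\Su_0(\gamma):=2\Ha^1(\gamma).$$
On rectifiable sets, $\Su_\e\ge\Ha^2$ and
$\Su_\e(\gamma\times I)=\Su_0(\gamma)$. We denote the directional derivatives
of the bulk energies by
$$\B'_\e(v;w):=\int_\Omega\partial W(\nabla_\e v)\cdot\nabla_\e w\,dx,\qquad
\B'_0(v;w):=2\int_\omega\partial(\QW)(\Da v)\cdot\Da w\,dx_\alpha .$$

\noindent{\bf Boundary data.} The prescribed deformations $g^\e$ satisfy
\begin{equation}\label{data}
\begin{gathered}
\sup_\e\|g^\e\|_{L^\infty(\Omega'\times[0,T])}<\infty,\qquad
g^\e\to g\ \text{ in }W^{1,1}([0,T];W^{1,p}(\Omega';\Rb^3)),\\
\e^{-1}\nabla_3g^\e\to H\ \text{ in }W^{1,1}([0,T];L^p(\Omega';\Rb^3)).
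\end{gathered}
\end{equation}
Hence $g^0:=g$ does not depend on $x_3$. Since $W^{1,1}$ embeds in $C^0$, we
have $g^\e(t)\to g(t)$ and $\nabla_\e g^\e(t)\to(\Da g(t)|H(t))$ in $L^p$
uniformly in $t$, and $\|g^\e(t)\|_\infty\le C$ for every $t$ and every
$\e\ge0$. The admissible deformations are
\begin{align*}
\A_\e(t)&:=\{v\in SBV^p(\Omega';\Rb^3):
 v=g^\e(t)\text{ a.e.\ on }\Omega'\setminus\Omega\},\\
\A_0(t)&:=\{v\in SBV^p(\omega';\Rb^3):
 v=g(t)\text{ a.e.\ on }\omega'\setminus\omega\}.
\end{align*}

\begin{defi}\label{qse}
Let $\e\ge0$. A {\it quasistatic evolution} is a map
$[0,T]\ni t\mapsto(u(t),\Gamma(t))$, where $u(t)\in\A_\e(t)$, $\Gamma(t)$ is
a rectifiable subset of $\overline\omega\times I$ (of $\overline\omega$ if
$\e=0$), $S(u(t))\tsub\Gamma(t)$, and the following hold.
\begin{itemize}
\item[(i)] {\it Irreversibility:} $\Gamma(s)\tsub\Gamma(t)$ for $s\le t$.
\item[(ii)] {\it Minimality:} $\Gamma(0)\teq S(u(0))$ and
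\begin{align}
\B_\e(u(0))+\Su_\e(\Gamma(0))&\le\B_\e(v)+\Su_\e(S(v))
 &&\text{for }v\in\A_\e(0),\label{min0}\\
\B_\e(u(t))&\le\B_\e(v)+\Su_\e(S(v)\setminus\Gamma(t))
 &&\text{for }t\in[0,T],\ v\in\A_\e(t).\label{mint}
\end{align}
\item[(iii)] {\it Energy balance:} the energy
$\E_\e(t):=\B_\e(u(t))+\Su_\e(\Gamma(t))$ is absolutely continuous and
$\E_\e(t)=\E_\e(0)+\int_0^t\B_\e'(u(\tau);\dot g^\e(\tau))\,d\tau$.
\end{itemize}
\end{defi}

At $t=0$, \eqref{mint} is a consequence of \eqref{min0}. The cracks will
converge in the sense introduced in \cite[Definition 4.1]{B}.

\begin{defi}\label{conv}
Let $\e_n\searrow0$. Rectifiable sets $\Gamma_n\subset\Omega'$ {\it converge}
to $\gamma\subset\omega'$ if $\Su_{\e_n}(\Gamma_n)$ is bounded and:
\begin{itemize}
\item[(a)] whenever, for a subsequence $\{n_k\}$, $w_k\rightharpoonup w$ in
$SBV^p(\Omega')$ with $S(w_k)\tsub\Gamma_{n_k}$ and
$\|\nabla_{\e_{n_k}}w_k\|_p$ bounded, one has $w\in SBV^p(\omega')$ and
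$S(w)\tsub\gamma$;
\item[(b)] $\gamma\teq S(z)$ for some $z\in SBV^p(\omega')$ which is the weak
$SBV^p(\Omega')$-limit of functions $z_n$ with $S(z_n)\tsub\Gamma_n$ and
$\|\Dn z_n\|_p$ bounded.
\end{itemize}
\end{defi}

\begin{thm}[Babadjian]\label{main}
Assume \eqref{data}. For each $\e>0$ let $(u^\e,\Gamma^\e)$ be a quasistatic
evolution, and assume that
$\sup_{\e,t}\|u^\e(t)\|_{L^\infty(\Omega')}<\infty$. Then there are a
sequence $\e_n\searrow0$ and a quasistatic evolution $(u,\gamma)$ for $\e=0$
such that, for every $t\in[0,T]$:
\begin{itemize}
\item $\Gamma^{\e_n}(t)$ converges to $\gamma(t)$ in the sense of Definition
\ref{conv};
\item $u^{\e_n}(t)\rightharpoonup u(t)$ in $SBV^p(\Omega';\Rb^3)$ along a
subsequence depending on $t$, and along the whole sequence if $t=0$;
\item $\B_{\e_n}(u^{\e_n}(t))\to\B_0(u(t))$ and
$\Su_{\e_n}(\Gamma^{\e_n}(t))\to\Su_0(\gamma(t))$, so that
$\E_{\e_n}(t)\to\E_0(t)$.
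\end{itemize}
\end{thm}

From now on $\e_n\searrow0$, and we abbreviate $\B_{\e_n}$, $\Su_{\e_n}$,
$g^{\e_n},\dots$ to $\B_n$, $\Su_n$, $g_n,\dots$, with $n\ge1$. We shall use
(F1) in the following form.

\begin{lemma}\label{comp}
Let $v_n\in SBV^p(\Omega';\Rb^m)$ with
$\|v_n\|_\infty+\|\Dn v_n\|_p+\Su_n(S(v_n))$ bounded. Then, along a
subsequence, $v_n\rightharpoonup v$ in $SBV^p(\Omega';\Rb^m)$, where
$v\in SBV^p(\omega';\Rb^m)$ and $\Su_0(S(v))\le\liminf_n\Su_n(S(v_n))$. If
$v_n$ converges in $L^1$, this holds for the whole sequence.
\end{lemma}

\begin{proof}
Apply (F1). The limit does not depend on $x_3$, because
$$|D_3v_n|(\Omega')\le\int_{\Omega'}|\nabla_3v_n|\,dx
+2\|v_n\|_\infty\int_{S(v_n)}|\nu_3|\,d\Ha^2\le C\e_n .$$
The last assertion follows from the uniqueness of the limit.
\end{proof}

\section{The relaxed bulk energy}

The function $W_0$ is continuous, and both $W_0$ and $\QW$ obey the two-sided
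bound in \eqref{growth}. By \cite[Theorems 6.9, 5.3 and Proposition 2.32]{D},
$\QW$ is quasiconvex, hence convex in each entry, hence
$$|\QW(\overline\xi)-\QW(\overline\xi')|\le
C(1+|\overline\xi|+|\overline\xi'|)^{p-1}|\overline\xi-\overline\xi'|.$$
The same estimate holds for $W$. By H\"older's inequality,
\begin{equation}\label{lip}
F\mapsto\int W(F)\ \text{ and }\ F\mapsto\int\QW(F)\
\text{ are Lipschitz on bounded subsets of }L^p .
\end{equation}
Moreover, for every square $Q$ with sides parallel to the axes,
\begin{equation}\label{cell}
\QW(\overline\xi)=\inf\Big\{\frac1{|Q|}\int_Q
W(\overline\xi+\Da\phi|\zeta)\,dx_\alpha:\
\phi\in W_0^{1,\infty}(Q;\Rb^3),\ \zeta\in L^p(Q;\Rb^3)\Big\}.
\end{equation}
To see this, rescale the square, enumerate $\mathbb Q^3$, and let
$\zeta(x_\alpha)$ be the first rational vector that attains
$W_0(\overline\xi+\Da\phi(x_\alpha))$ within a prescribed error. This $\zeta$
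is measurable, and it is bounded by \eqref{growth}.

\subsection{Upper bound}

\begin{lemma}\label{upper}
Let $v\in\A_0(t)$ and $\eta>0$. Let $v_n\in SBV^p(\Omega';\Rb^3)$ satisfy
$v_n=v$ a.e.\ on $\Omega'\setminus\Omega$ and $\Dn v_n\to(\Da v|0)$ in $L^p$.
Then there are $w_n\in\A_n(t)$ with $S(w_n)\teq S(v_n)$ and
$\lim_n\B_n(w_n)\le\B_0(v)+\eta$.
\end{lemma}

\begin{proof}
On each dyadic square of side $2^{-k}$ with closure in $\omega$, let $F_k$ be
the mean of $\Da v$, and let $(\phi_k,\zeta_k)$ attain \eqref{cell} for this
matrix within $1/k$. Set $F_k$, $\phi_k$ and $\zeta_k$ equal to zero
elsewhere. The part of $\omega$ left uncovered has measure tending to zero,
so $F_k\to\Da v$ in $L^p(\omega)$ and
$$\int_\omega W(F_k+\Da\phi_k|\zeta_k)\,dx_\alpha
\le\int_\omega\QW(F_k)\,dx_\alpha+o(1).$$
By coercivity $(\Da\phi_k|\zeta_k)$ is bounded in $L^p$, so \eqref{lip}
allows us to replace $F_k$ by $\Da v$ on both sides. Fix $k$ large, and then
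$c\in C_c^\infty(\Omega;\Rb^3)$ close to $\zeta_k-H(t)$ in $L^p(\Omega)$, so
that
$$\int_\Omega W(\Da v+\Da\phi_k|H(t)+c)\,dx\le\B_0(v)+\eta .$$
Define
$$w_n:=v_n+\phi_k+g_n(t)-g(t)+\e_n\int_0^{x_3}c(x_\alpha,s)\,ds .$$
Then $w_n\in\A_n(t)$, the difference $w_n-v_n$ is in
$W^{1,p}(\Omega';\Rb^3)$, and $\Dn w_n\to(\Da v+\Da\phi_k|H(t)+c)$ in $L^p$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lower}
Let $v_n\in SBV^p(\Omega';\Rb^3)$ converge in $L^1$ to
$v\in SBV^p(\omega';\Rb^3)$, with $\|\Dn v_n\|_p+\Su_n(S(v_n))$ bounded. Then
$\B_0(v)\le\liminf_n\B_n(v_n)$.
\end{lemma}

\begin{proof}
The function $(\overline\xi|\xi_3)\mapsto\QW(\overline\xi)$ is quasiconvex on
$\Rb^{3\times3}$, as one sees by restricting a test function to the planes
$x_3=\mathrm{const}$. So (F2) applies on $\Omega$ to
$\QW(\overline\xi)+\beta+|\xi_3|^p$. It remains to note that
$\nabla_3v_n\to0$ in $L^p$ and that $\QW(\Da v_n)\le W(\Dn v_n)$.
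\end{proof}

\section{Three tools}

\subsection{Limit cracks}

Let $\Gamma_n(t)\subset\Omega'$ be rectifiable sets, increasing in
$t\in[0,T]$, with $\Su_n(\Gamma_n(t))\le C$. Consider the sets of scalar
functions
$$Z_n(t):=\big\{z\in SBV^p(\Omega'):\ z=0\text{ a.e.\ on }
\Omega'\setminus\Omega,\ \ S(z)\tsub\Gamma_n(t),\ \
\|z\|_\infty+\|\Dn z\|_p\le1\big\}.$$

\begin{proposition}\label{cracks}
After passing to a subsequence independent of $t$, there are sets
$\gamma(t)\subset\overline\omega$, increasing in $t$ up to $\Ha^1$-null sets,
such that for every $t\in[0,T]$:
\begin{itemize}
\item[\rm(a$'$)] if $w_k\in Z_{n_k}(t)$, $n_k\nearrow\infty$ and $w_k\to w$
in $L^1$, then $S(w)\tsub\gamma(t)$;
\item[\rm(b$'$)] there are $z_n\in Z_n(t)$ and $z\in SBV^p(\omega')$ with
$z_n\rightharpoonup z$ in $SBV^p(\Omega')$ and $S(z)=\gamma(t)$.
\end{itemize}
\end{proposition}

\begin{proof}
The sets $Z_n(t)$ are convex, contain $0$ and increase with $t$. For
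$w\in L^1(\Omega')$ let
$d_n(t,w):=\operatorname{dist}_{L^1}(w,Z_n(t))\le\|w\|_1$. This is
nonincreasing in $t$, and convex and $1$-Lipschitz in $w$. Apply Helly's
theorem on monotone functions for each $w$ in a countable dense set. Along a
diagonal subsequence, $d_n(t,w)$ then has a limit $d(t,w)$ for all $t$ and
all $w$.

The set $Z(t):=\{w:d(t,w)=0\}$ is nonempty, closed, convex and increasing in
$t$. It contains every limit $w$ as in (a$'$), and each of its elements is
the $L^1$-limit of a full sequence $z_n\in Z_n(t)$. By Lemma \ref{comp} such
a sequence converges weakly in $SBV^p$, and $Z(t)\subset SBV^p(\omega')$ with
$\|w\|_\infty+\|\Da w\|_p+\Ha^1(S(w))$ bounded on $Z(t)$. By (F1), the
function $\ell(w):=\Ha^1(S(w))$ is therefore finite and lower semicontinuous
on the complete metric space $Z(t)\subset L^1$. By Baire's theorem it has a
point of continuity $z$. Set $\gamma(t):=S(z)\subset\overline\omega$, which
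gives (b$'$).

Let $w\in Z(t)$, and let $\lambda\searrow0$ through values for which
\eqref{generic} holds. Then
$$\Ha^1(S(z)\cup S(w))=\ell\Big(\frac{z+\lambda w}{1+\lambda}\Big)
\longrightarrow\ell(z)=\Ha^1(S(z)).$$
Thus $S(w)\tsub\gamma(t)$. This proves (a$'$) and, since $Z(t)$ increases,
the monotonicity of $\gamma$.
\end{proof}

Property (a$'$) concerns only functions vanishing outside $\Omega$. The full
property (a) will follow at the end from the convergence of the surface
energies.

\subsection{Transfer of jumps}

\begin{thm}\label{transfer}
Let $z_n\in SBV^p(\Omega')$ converge in $L^1$ to $z\in SBV^p(\omega')$, with
$\|\Dn z_n\|_p$ bounded. Let $v\in SBV^p(\omega';\Rb^3)$ be bounded and let
$\eta>0$. Then there are $v_n\in SBV^p(\Omega';\Rb^3)$ such that $v_n=v$
a.e.\ on $\{z_n=z\}$, $\Dn v_n\to(\Da v|0)$ in $L^p$, and
$$\Su_n(S(v_n)\setminus S(z_n))\le\Su_0(S(v)\setminus S(z))+5\eta
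\quad\text{for every }n.$$
\end{thm}

\begin{proof}
{\bf Step 1: extension of the jump of $v$.} Take the graphs given by (F3) for
$z$, each with both orientations. For $\Ha^1$-a.e.\ point of $S(z)$ there are
one of these graphs and two rationals $a,b$ such that $z^-<a<b<z^+$ at that
point. There are only countably many choices. By inner regularity we find
disjoint compact sets $K_1,\dots,K_N\subset S(z)$, with union $K$, graphs
$M_i\supset K_i$, and numbers $a_i,b_i$ such that
\begin{equation}\label{K}
\Su_0(S(z)\setminus K)\le\eta,\qquad z^-<a_i<b_i<z^+\ \text{ on }K_i .
\end{equation}

Write $M_i=\{y_2=\kappa_i(y_1)\}$ in suitable orthonormal coordinates. The
reflection $R_i(y):=(y_1,2\kappa_i(y_1)-y_2)$ is a bi-Lipschitz $C^1$
involution which fixes $M_i$ and exchanges its two sides. On the open
neighborhood $V_i:=\omega'\cap R_i(\omega')$ of $K_i$ define
$$j_i:=\operatorname{sign}\big(y_2-\kappa_i(y_1)\big)\,(v-v\circ R_i).$$
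This is a bounded $SBV^p$ function, and {\it both} of its traces on $M_i$
equal $v^+-v^-$. In particular $\Ha^1(S(j_i)\cap K_i)=0$.

Let $U_i$ be the open $\delta$-neighborhood of $K_i$. As $\delta\searrow0$ it
decreases to $K_i$, so $\Ha^1(S(j_i)\cap U_i)\to0$ and $|U_i|\to0$. Fix
$\delta$ so small that the $U_i$ are disjoint, $U_i\subset V_i$, and
\begin{equation}\label{U}
\Su_0(S(j_i)\cap U_i)\le\frac\eta N,\qquad
\sup_n\int_{U_i\times I}\big(|\Dn z_n|+|\Da z|\big)\,dx
\le\frac\eta N\,(b_i-a_i).
\end{equation}
The second bound can be achieved because, by H\"older's inequality, the
integral is at most $C|U_i|^{1-1/p}$. Choose $\psi_i\in C_c^\infty(U_i)$
equal to $1$ on $K_i$, and let $\varphi_i:=\psi_ij_i$, extended by zero.

\medskip
{\bf Step 2: choice of the levels.} For $s\in(a_i,b_i)$ put
$$P_{i,n}(s):=
\Su_n\big(((U_i\times I)\cap\partial^*\{z_n>s\})\setminus S(z_n)\big)
+\Su_0\big((U_i\cap\partial^*\{z>s\})\setminus S(z)\big).$$
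By \eqref{coarea}, (F4) and \eqref{U}, the mean of $P_{i,n}$ over
$(a_i,b_i)$ is at most $\eta/N$. Also
$\int_\Rb\|\chi_{\{z_n>s\}}-\chi_{\{z>s\}}\|_1\,ds=\|z_n-z\|_1$. A
nonnegative function exceeds three times its mean on at most a third of the
interval. Hence there is $s_{i,n}\in(a_i,b_i)$ such that
$A_{i,n}:=\{z_n>s_{i,n}\}$ and $B_{i,n}:=\{z>s_{i,n}\}$ have finite perimeter
and
\begin{equation}\label{levels}
P_{i,n}(s_{i,n})\le\frac{3\eta}N,\qquad
\|\chi_{A_{i,n}}-\chi_{B_{i,n}}\|_1\le\frac{3\|z_n-z\|_1}{b_i-a_i}
\longrightarrow0 .
\end{equation}

\medskip
{\bf Step 3: the competitor.} Define
$$v_n:=v+\sum_{i=1}^N(\chi_{A_{i,n}}-\chi_{B_{i,n}})\,\varphi_i .$$
All factors are bounded, so $v_n\in SBV^p(\Omega';\Rb^3)$, and $v_n=v$ where
$z_n=z$. Since $\Da\varphi_i$ is a fixed $L^p$ function, \eqref{levels} gives
$$\Dn v_n-(\Da v|0)=\sum_i(\chi_{A_{i,n}}-\chi_{B_{i,n}})\,(\Da\varphi_i|0)
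\longrightarrow0\quad\text{in }L^p .$$

To locate the jump set, write $v_n=\overline v_n+\sum_i\chi_{A_{i,n}}\varphi_i$,
where $\overline v_n:=v-\sum_i\chi_{B_{i,n}}\varphi_i$ is a function on
$\omega'$. By \eqref{K}, the traces of $\chi_{B_{i,n}}$ on $K_i$ are $1$ from
above and $0$ from below. The traces of $\overline v_n$ on $K_i$ are
therefore $v^+-(v^+-v^-)$ and $v^-$. They agree, so
$\Ha^1(S(\overline v_n)\cap K)=0$, and consequently
$$S(\overline v_n)\tsub(S(v)\setminus S(z))\cup(S(z)\setminus K)\cup
\bigcup_i\Big[S(\varphi_i)\cup
\big((U_i\cap\partial^*B_{i,n})\setminus S(z)\big)\Big].$$
On the other hand,
$$S(\chi_{A_{i,n}}\varphi_i)\tsub(S(\varphi_i)\times I)\cup
\big((U_i\times I)\cap\partial^*A_{i,n}\big).$$
Together these inclusions give
$$\Su_n(S(v_n)\setminus S(z_n))\le\Su_0(S(v)\setminus S(z))
+\Su_0(S(z)\setminus K)
+\sum_i\big[\Su_0(S(\varphi_i))+P_{i,n}(s_{i,n})\big].$$
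Since $S(\varphi_i)\subset S(j_i)\cap U_i$, we conclude by \eqref{K},
\eqref{U} and \eqref{levels}.
\end{proof}

\subsection{Differentiation of the bulk energy}

\begin{lemma}\label{taylor}
Let $|X|<\infty$, let $F_n$ be bounded in $L^p(X;\Rb^{3\times3})$, and let
$G_n\to G$ in that space. Then, as $h\to0$,
$$\limsup_n\Big|\int_X\big(W(F_n+hG_n)-W(F_n)-h\,\partial W(F_n)\cdot G_n\big)
\,dx\Big|=o(|h|).$$
\end{lemma}

\begin{proof}
By \eqref{growth} and \eqref{lip} we may replace $G_n$ by $G$. For
$0<|h|\le1$, the integrand divided by $h$ is then
$\int_0^1(\partial W(F_n+\tau hG)-\partial W(F_n))\cdot G\,d\tau$. The set
$X_{n,R}:=\{|F_n|+|G|>R\}$ has measure at most $CR^{-p}$. By H\"older's
inequality it contributes at most $C\|G\|_{L^p(X_{n,R})}$, which is small for
large $R$, uniformly in $n$ and $h$. Outside $X_{n,R}$ the expression tends
to zero with $h$, uniformly in $x$ and $n$, because $\partial W$ is uniformly
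continuous on bounded sets.
\end{proof}

\begin{proposition}\label{C1}
The function $\QW$ is of class $C^1$.
\end{proposition}

\begin{proof}
Fix $\overline\xi$ and a matrix $e$ of the canonical basis of
$\Rb^{3\times2}$. Let $F_n=(\overline\xi+\Da\phi_n|\zeta_n)$ be a minimizing
sequence for \eqref{cell} on the unit square. It is bounded in $L^p$, so we
may assume that $\int\partial W(F_n)\cdot(e|0)$ has a finite limit $L$. By
\eqref{cell} and Lemma \ref{taylor}, for $h$ of either sign,
$$\QW(\overline\xi+he)\le\liminf_n\int W(F_n+h(e|0))
\le\QW(\overline\xi)+hL+o(|h|).$$
The left side is convex in $h$, so it is differentiable at $h=0$. Thus all
partial derivatives exist everywhere. By convexity, each of them is the
infimum over $h>0$, and the supremum over $h<0$, of difference quotients that
are continuous in $\overline\xi$. It is therefore both upper and lower
semicontinuous.
\end{proof}

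By dominated convergence, $\B_0'(v;w)$ is then indeed the derivative of
$h\mapsto\B_0(v+hw)$ at $h=0$.

\section{Passage to the limit in the evolution}

We now assume the hypotheses of Theorem \ref{main}.

\subsection{A priori bounds and compactness}

Choose $\e_n\searrow0$ so fast that the distances to the limits in
\eqref{data} are summable. Then
\begin{equation}\label{gdot}
\dot g_n(t)\to\dot g(t),\qquad
\Dn\dot g_n(t)\to(\Da\dot g(t)|\dot H(t))
\quad\text{in }L^p\text{ for a.e.\ }t,
\end{equation}
and $\sup_n\|\Dn\dot g_n(t)\|_p$ is integrable on $(0,T)$.

Testing \eqref{min0} and \eqref{mint} with the boundary datum shows that
$\E_n(0)$ and $\|\Dn u_n(t)\|_p$ are bounded. By \eqref{growth}, the powers
$\theta_n(t):=\B_n'(u_n(t);\dot g_n(t))$ are dominated by an integrable
function. The energy balance then gives
\begin{equation}\label{bounds}
\|u_n(t)\|_\infty+\|\Dn u_n(t)\|_p+\Su_n(\Gamma_n(t))\le C
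\quad\text{for all $n$ and }t.
\end{equation}

Using Lemma \ref{comp} and Proposition \ref{cracks}, fix once and for all a
subsequence along which $u_n(0)$ converges weakly in $SBV^p$ and (a$'$),
(b$'$) hold. This defines $\gamma(t)$, which is rectifiable and satisfies
(i). By (b$'$) and Lemma \ref{comp},
\begin{equation}\label{lscS}
\Su_0(\gamma(t))\le\liminf_n\Su_n(\Gamma_n(t)).
\end{equation}

Call {\it cluster point at time $t$} any weak $SBV^p$-limit $u^*$ of a
subsequence of $u_n(t)$. Every subsequence produces one, by \eqref{bounds}
and Lemma \ref{comp}. A small fixed multiple of each component of
$u_n(t)-g_n(t)$ lies in $Z_n(t)$. Hence, by \eqref{data} and (a$'$),
\begin{equation}\label{cluster}
u^*\in\A_0(t),\qquad S(u^*)\tsub\gamma(t),\qquad\|\Da u^*\|_p\le C .
\end{equation}
Let $\theta:=\limsup_n\theta_n\in L^1(0,T)$. For every $t$ we choose a
cluster point $u(t)$. For a.e.\ $t$, we take it along a subsequence on which
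$\theta_n(t)\to\theta(t)$.

\subsection{Minimality}

\begin{lemma}\label{minimality}
The pair $(u,\gamma)$ satisfies {\rm(ii)}. Moreover
$\B_n(u_n(t))\to\B_0(u(t))$ for every $t$, and $\E_n(0)\to\E_0(0)$.
\end{lemma}

\begin{proof}
We claim that, for every $t$ and every $v\in\A_0(t)$,
\begin{equation}\label{key}
\limsup_n\B_n(u_n(t))\le\B_0(v)+\Su_0(S(v)\setminus\gamma(t)).
\end{equation}
Suppose first that $v$ is bounded. Apply Theorem \ref{transfer} to $v$ and to
the functions $z_n,z$ of (b$'$). These vanish outside $\Omega$, so $v_n=v$
there, and Lemma \ref{upper} provides $w_n\in\A_n(t)$. Test \eqref{mint} with
$w_n$. Since $S(w_n)\teq S(v_n)$ and $S(z_n)\tsub\Gamma_n(t)$, we obtain
\eqref{key} up to an error $6\eta$, and $\eta$ is arbitrary.

For general $v$, take $\pi\in C_c^1(\Rb^3;\Rb^3)$ equal to the identity on
the unit ball, and let $v^R:=R\,\pi(v/R)$. For $R>\|g(t)\|_\infty$ this is a
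bounded element of $\A_0(t)$ with $S(v^R)\subset S(v)$, and
$\Da v^R\to\Da v$ in $L^p$ as $R\to\infty$. The claim follows.

For any cluster point $u^*$, \eqref{key}, \eqref{cluster} and Lemma
\ref{lower} give
$$\limsup_n\B_n(u_n(t))\le\B_0(u^*)\le\liminf_k\B_{n_k}(u_{n_k}(t)),$$
where $\{n_k\}$ is the subsequence defining $u^*$. We may choose it to
realize the lower limit of the whole sequence, so $\B_n(u_n(t))$ converges.
Taking $u^*=u(t)$ identifies the limit as $\B_0(u(t))$. Now \eqref{key} is
\eqref{mint} for $\e=0$.

Finally let $v\in\A_0(0)$. Apply Lemma \ref{upper} with $v_n=v$, test
\eqref{min0} with $w_n$, and let $\eta\to0$. Together with \eqref{lscS}, this
yields
$$\B_0(u(0))+\Su_0(\gamma(0))\le\liminf_n\E_n(0)\le\limsup_n\E_n(0)
\le\B_0(v)+\Su_0(S(v)).$$
This proves \eqref{min0} for $\e=0$. Since $S(u(0))\tsub\gamma(0)$, the
choice $v=u(0)$ shows that $\gamma(0)\teq S(u(0))$ and that
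$\E_n(0)\to\E_0(0)$.
\end{proof}

\subsection{Energy balance}

\begin{lemma}\label{power}
For a.e.\ $t\in[0,T]$, $\theta(t)=\B_0'(u(t);\dot g(t))$.
\end{lemma}

\begin{proof}
Fix $t$ such that \eqref{gdot} holds and $\theta_n(t)\to\theta(t)$ along the
subsequence defining $u(t)$. Along that subsequence, Lemmas \ref{lower},
\ref{taylor} and \ref{minimality} give
$$\B_0(u(t)+h\dot g(t))\le\liminf\B_n(u_n(t)+h\dot g_n(t))
\le\B_0(u(t))+h\theta(t)+o(|h|).$$
Subtract $\B_0(u(t))$, divide by $h$, and let $h\to0$ from both sides.
\end{proof}

\begin{lemma}\label{lowerest}
For every $t\in[0,T]$, $\E_0(t)\ge\E_0(0)+\int_0^t\theta\,d\tau$.
\end{lemma}

\begin{proof}
Let $s<t$. The function $u(t)+g(s)-g(t)$ belongs to $\A_0(s)$ and jumps only
on $\gamma(t)$. Minimality at time $s$, the inclusion
$\gamma(s)\tsub\gamma(t)$, and \eqref{lip} give
\begin{equation}\label{incr}
\E_0(t)-\E_0(s)\ge\B_0(u(t))-\B_0\big(u(t)+g(s)-g(t)\big)
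\ge-C\int_s^t\|\Da\dot g\|_p\,d\tau ,
\end{equation}
where $C$ does not depend on $s,t$, by \eqref{cluster}. Thus
$\E_0(t)+C\int_0^t\|\Da\dot g\|_p\,d\tau$ is nondecreasing. By Lebesgue's
theorem on monotone functions, $\E_0$ is differentiable a.e., its derivative
is integrable, and
$$\E_0(t)-\E_0(0)\ge\int_0^t\dot\E_0\,d\tau\quad\text{for every }t.$$
For a.e.\ $t$ we also have $g(s)-g(t)=(s-t)\dot g(t)+o(t-s)$ in $W^{1,p}$.
Divide the first inequality in \eqref{incr} by $t-s$ and let $s\nearrow t$,
keeping $t$ fixed. By \eqref{lip} and Lemma \ref{power} we obtain
$\dot\E_0(t)\ge\B_0'(u(t);\dot g(t))=\theta(t)$ for a.e.\ $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t$. By Lemma \ref{minimality}, \eqref{lscS}, the energy balance for
$\e_n$, Fatou's lemma and Lemma \ref{lowerest},
$$\E_0(t)\le\liminf_n\E_n(t)\le\limsup_n\E_n(t)
\le\E_0(0)+\int_0^t\theta\,d\tau\le\E_0(t).$$
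All these quantities are equal. With Lemma \ref{power} this proves (iii), so
$(u,\gamma)$ is a quasistatic evolution. It also proves that
$\E_n(t)\to\E_0(t)$. Since the bulk energies converge,
$\Su_n(\Gamma_n(t))\to\Su_0(\gamma(t))$.

The deformations converge by construction, and (b$'$) implies (b). To prove
(a), let $w_k\rightharpoonup w$ be as in that condition. Lemma \ref{comp}
gives $w\in SBV^p(\omega')$. Take $z_n,z$ from (b$'$) and $\lambda$ as in
\eqref{generic}. Lemma \ref{comp}, applied to $z_{n_k}+\lambda w_k$, yields
$$\Su_0(\gamma(t)\cup S(w))=\Su_0(S(z+\lambda w))
\le\lim_k\Su_{n_k}(\Gamma_{n_k}(t))=\Su_0(\gamma(t))<\infty .$$
Hence $S(w)\tsub\gamma(t)$.
\end{proof}

\end{document}
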